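\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\del{\partial}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\loc{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title{Toric K\"ahler--Einstein metrics and the Ricci curvature of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body in $\bR^n$ determines a Hessian metric through the toric K\"ahler--Einstein equation. Klartag and Kolesnikov conjectured that the Ricci curvature of this metric never exceeds its value for the simplex, and they proved this for $n=2$. We show that the conjecture fails in every dimension $n\geq 3$, and that there is no upper bound at all. Cutting a vertex of any simple polytope by two hyperplanes produces arbitrarily large Ricci curvature. We deduce that the Ricci curvature of a generic convex body is unbounded above, and we interpret the result in terms of real loci of toric K\"ahler--Einstein orbifolds. The proof treats a simple polytope, rational or not, as a compact K\"ahler--Einstein manifold, following Legendre.
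\end{abstract}

\maketitle

\section{Introduction}

On a toric Fano manifold, the K\"ahler--Einstein equation reduces to the real Monge--Amp\`ere equation
\begin{equation}\label{eqKE}
\det\Hess\Phi=e^{-\Phi}
\end{equation}
for a convex function $\Phi$ on $\bR^n$ whose gradient takes values in the moment polytope. Wang and Zhu~\cite{WZ} solved it when the barycenter of the polytope is the origin. The lattice plays no role in this equation. Their result was extended to all simple polytopes, with precise boundary behavior, by Legendre~\cite{Le} (see also~\cite{Do}), and to all convex bodies by Berman--Berndtsson~\cite{BB}. Thus a convex body $K\subset\bR^n$, translated so that its barycenter is $0$, has a smooth convex solution $\Phi_K$ of~\eqref{eqKE} whose gradient is a diffeomorphism onto the interior of $K$. This solution is unique up to translation of the variable, and the Riemannian metric
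\[
g_K=\Hess\Phi_K
\]
is, up to isometry, an affine invariant of $K$.

This metric has become a tool in convex geometry. It underlies the theory of moment measures~\cite{CK}, Klartag's approach to Poincar\'e inequalities on convex bodies~\cite{Kl} and Fathi's Stein kernels~\cite{Fa}. Its Bakry--\'Emery curvature is bounded below by a positive constant~\cite{Ko,KK1}. The Ricci curvature itself vanishes for the cube and is equal to $\frac{n-1}{4(n+1)}g_K$ for the simplex. We put
\[
\rho(K)=\sup\left\{\Ric_{g_K}(\xi,\xi)\ \middle|\ \xi\in T\bR^n,\ g_K(\xi,\xi)=1\right\}\in\bR\cup\{+\infty\}.
\]

\begin{conjecture}[Klartag--Kolesnikov~\cite{KK2}]\label{conjKK}
Every convex body $K\subset\bR^n$ satisfies $\rho(K)\leq\frac{n-1}{4(n+1)}$.
\end{conjecture}

The conjecture is proved in~\cite{KK2} for $n=2$. It may be compared with Calabi's theorem~\cite{Ca} that a complete hyperbolic affine sphere has nonpositive Ricci curvature, which holds in every dimension. As far as we know, Conjecture~\ref{conjKK} has remained open for all $n\geq3$. Our main result settles these cases.

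\begin{theorem}\label{theoMAIN}
Let $n\geq3$, let $P\subset\bR^n$ be a simple polytope and let $p$ be a vertex of $P$. There are a constant $c>0$ and polytopes $K_\eps$, defined for small $\eps>0$, such that $K_\eps$ is the intersection of $P$ with two half-spaces, $P\setminus K_\eps$ lies within distance $O(\eps^2)$ of $p$, and
\[
\rho(K_\eps)\geq c/\eps .
\]
In particular, Conjecture~\ref{conjKK} is false for every $n\geq3$, and it remains false if $\frac{n-1}{4(n+1)}$ is replaced by any constant depending on $n$.
\end{theorem}

\begin{rem}\label{remEXAMPLE}
The half-spaces are explicit. For instance, in $\bR^3$ one can cut the tetrahedron $\{y_i\geq0,\ y_1+y_2+y_3\leq4\}$ by
\[
y_1+\eps(5y_2+y_3)\geq\eps^3,\qquad y_1+\eps(y_2+5y_3)\geq\eps^3,
\]
see \S\ref{subEXAMPLE}.
\end{rem}

Simple polytopes are dense among convex bodies and $\rho$ is lower semicontinuous. This leads to

\begin{corollary}\label{coroGENERIC}
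For $n\geq3$, the convex bodies with $\rho(K)=+\infty$ form a dense $G_\delta$ subset of the space of convex bodies in $\bR^n$, endowed with the Hausdorff distance. The same holds in the space of origin-symmetric convex bodies.
\end{corollary}

For a simple lattice polytope, $g_K$ is, up to a constant factor, the metric of the real locus of a toric K\"ahler--Einstein orbifold. This locus is a totally geodesic Lagrangian, and we get

\begin{corollary}\label{coroORBIFOLD}
For every $n\geq3$ and every $M>0$ there is a compact toric K\"ahler--Einstein orbifold of complex dimension $n$, with Einstein constant $1$, whose real locus has a Ricci eigenvalue larger than $M$ at a regular point.
\end{corollary}

The starting point of the proof is the main idea of~\cite{Le}. If the facets of a simple polytope $P$ are labelled from its barycenter, then $\Phi_P$ defines a smooth K\"ahler--Einstein metric on one chart $\bC^n$ for each vertex. These charts do not glue to a manifold in general, but the torus-invariant functions on them can be handled as on a compact manifold.

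We apply this principle to a function which is not smooth. For a convex body $K\subset P$, the difference $\Phi_K-\Phi_P$, suitably normalized, extends to each chart as a quasi-plurisubharmonic function. The arithmetic--geometric mean inequality makes it a subsolution of the linearized equation, and the defect is a measure whose mass is controlled by the volume of $P\setminus K$. This gives, in Section~\ref{sectANALYSIS}, a stability estimate which is linear in that volume. The estimate is scale invariant near a vertex. In Section~\ref{sectCUT} we use it to show that a shallow cut at a vertex changes the potential, to first order, by a Newtonian potential on $\bC^n$. The appearance of Green's function is familiar from gluing constructions on blow-ups~\cite{AP}; here no gluing is needed, and the cut may be any convex graph. In Section~\ref{sectPROOF} we exhibit a cut for which the first variation of the Ricci curvature is positive in the radial direction. The corollaries are proved in Section~\ref{sectAPPLI}.

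\section{Convex bodies and toric geometry}\label{sectBACKGROUND}

A convex body is a compact convex set with nonempty interior, and $|K|$ denotes its volume. A polytope is \emph{simple} if each vertex lies on exactly $n$ facets. We write $t$ for the variable of $\Phi_K$, $\nabla$ for the Euclidean gradient, and $\one=(1,\dots,1)$. If $K$ has barycenter $b$, then $g_K$ means $g_{K-b}$. Throughout, $n\geq2$.

\subsection{The K\"ahler--Einstein potential}

We use the following existence and uniqueness statement.

\begin{theorem}[\cite{BB,CK}]\label{theoBB}
Let $K$ be a convex body with barycenter $0$. Equation~\eqref{eqKE} has a smooth convex solution $\Phi_K$ such that $\nabla\Phi_K$ is a diffeomorphism from $\bR^n$ onto the interior of $K$. Any convex function $\Phi:\bR^n\to\bR$ whose gradient pushes $e^{-\Phi}dt$ forward to the Lebesgue measure of $K$ is of the form $\Phi_K(\cdot+\tau)$.
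\end{theorem}

For $A\in\mathrm{GL}(n,\bR)$ we have $\Phi_{AK}(t)=\Phi_K(A^Tt)-2\log|\det A|$, so $\rho$ is an affine invariant.

Let $\Hess\Phi$ be any Hessian metric, with inverse $(\Phi^{ij})$, and let $X$ be a constant vector field. The standard formula for the Ricci curvature (see~\cite{Sh,KK2}) can be written
\begin{equation}\label{eqRICCI}
4\Ric(X,X)=\tr\Big(\big((\Hess\Phi)^{-1}\Hess(X\Phi)\big)^2\Big)-\sum_{i,j}\Phi^{ij}\,(XX\Phi)_i\,(\log\det\Hess\Phi)_j .
\end{equation}

\subsection{Two classical facts}

The first is a consequence of interior regularity theory.

\begin{lemma}\label{lemREG}
Let $\Psi_j$ be smooth convex solutions of $\det\Hess\Psi_j=F_j(t,\Psi_j)$ on $\bR^n$, where $F_j$ converges in $C^\infty_\loc$ to a positive function. If $\Psi_j$ converges locally uniformly to a smooth function with positive definite Hessian, then it converges in $C^\infty_\loc$.
\end{lemma}

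\begin{proof}
Small sections of the limit are relatively compact, hence so are the corresponding sections of $\Psi_j$, uniformly in $j$. On them the right-hand sides are uniformly Lipschitz and lie between two positive constants. Caffarelli's $C^{2,\alpha}$ estimate~\cite{Caf,Fi} and Schauder theory apply.
\end{proof}

The second is the continuous dependence of $\Phi_K$ on $K$, see also~\cite{Kl}. We recall the argument, which rests on an estimate of Wang and Zhu~\cite{WZ}.

\begin{lemma}\label{lemCONT}
Let $K_j\to K$ be convex bodies with barycenter $0$. After translations, $\Phi_{K_j}\to\Phi_K$ in $C^\infty_\loc$. Consequently, $\rho$ is lower semicontinuous on the space of convex bodies.
\end{lemma}

\begin{proof}
Translate $\Phi_j=\Phi_{K_j}$ so that its minimum $m_j$ is attained at $0$, and let $S_j=\{\Phi_j\leq m_j+1\}$. The $\Phi_j$ are uniformly Lipschitz, so $S_j$ contains a fixed ball centered at $0$. On $S_j$ we have $\det\Hess\Phi_j\geq e^{-m_j-1}$. John's lemma and comparison with a paraboloid give $|S_j|\leq Ce^{m_j/2}$. By convexity, $|K_j|=\int e^{-\Phi_j}dt$ is comparable to $e^{-m_j}|S_j|$. Hence $m_j$ and $|S_j|$ are bounded. So the $S_j$ lie in a fixed ball, and $\Phi_j\geq c|t|-C$.

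Any subsequence therefore has a locally uniform limit $\Phi$, and $\nabla\Phi$ pushes $e^{-\Phi}dt$ to the Lebesgue measure of $K$. We conclude by Theorem~\ref{theoBB} and Lemma~\ref{lemREG}.
\end{proof}

\subsection{Labelled polytopes and vertex charts}\label{subCHARTS}

Let $P$ be a simple polytope with barycenter $0$. Write $P=\{\ell_1\geq0,\dots,\ell_d\geq0\}$, where the affine function $\ell_k$ vanishes on the facet $F_k$ and $\ell_k(0)=1$. The normals $\nu_k=d\ell_k$ form the labelling of~\cite[Theorem 1.3 and Corollary 5.2]{Le}; they need not lie in a lattice. We put $\Phi=\Phi_P$ and we identify $\bR^n$ with the interior of $P$ by $x=\nabla\Phi(t)$. Then $dx=e^{-\Phi}dt$.

\begin{theorem}[{\cite[Theorem 1.6]{Le}}]\label{theoLE}
The Legendre transform $u$ of $\Phi$ satisfies Guillemin's boundary conditions. That is, $u-\sum_k\ell_k\log\ell_k$ is smooth on the closed polytope $P$, and the restriction of $u$ to the interior of each face of positive dimension has positive definite Hessian.
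\end{theorem}

Our $u$ is twice the symplectic potential of~\cite{Le}. The boundary conditions have the following standard consequences, see~\cite{ACGT,Do} and~\cite[Sections 2 and 3]{Le}.

\begin{itemize}
\item[(a)] The matrix $H=\Hess\Phi$, as a function of $x$, is smooth on $P$, and $H(\nu_k,\cdot)=0$ on $F_k$.

\item[(b)] Let $p$ be a vertex. Choose linear coordinates in which the facets through $p$ are $\{y_i=0\}$, where $y=x+\one$. We call these coordinates \emph{adapted to $p$}. Then
\[
\Phi(t)+\sum_it_i=\varphi(e^{t_1},\dots,e^{t_n})
\]
with $\varphi$ smooth on $[0,\infty)^n$, and $\omega=i\del\bar\del\varphi(|z_1|^2,\dots,|z_n|^2)$ is a K\"ahler--Einstein form on $\bC^n$. We call $(\bC^n,\omega)$ the \emph{chart} of $p$. Setting $e^{t_i}=|z_i|^2$, the map $z\mapsto x$ extends smoothly to $\bC^n$. It identifies the quotient of $\bC^n$ by the torus with the complement in $P$ of the facets not containing $p$, and it pushes $\omega^n$ to a multiple of $dx$.

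\item[(c)] A function on $P$ is smooth if and only if it lifts to a smooth function on each chart; this uses~\cite{Sc}. On such functions, the Laplacian $\tr_\omega i\del\bar\del$ of every chart is
\[
L=\sum_{i,j}\Phi^{ij}\frac{\del^2}{\del t_i\del t_j}=\sum_{i,j}\frac{\del}{\del x_i}H_{ij}\frac{\del}{\del x_j}.
\]
\end{itemize}

The polytope is covered by the images of finitely many open balls, one in each chart. Using a smooth partition of unity on $P$, we can integrate by parts with respect to $dx$ without boundary terms. We write $|dv|^2=\sum\Phi^{ij}\del_{t_i}v\,\del_{t_j}v$. In each chart this is a constant multiple of the squared norm of the gradient of $v$.

\section{Analysis in the non-rational case}\label{sectANALYSIS}

We keep the notation of \S\ref{subCHARTS}, and constants may depend on $P$. Put
\[
q=\frac n{n-1},\qquad \kappa=\frac{2n}{2n-1},
\]
and fix a number $a$ with $1<a<\kappa$. Note that $\kappa<q\leq2$. We denote by $\|\cdot\|_s$ and $\|\cdot\|_{s,\infty}$ the norms of $L^s(P,dx)$ and of weak $L^s(P,dx)$.

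\subsection{The linearized equation with measure data}

Differentiating~\eqref{eqKE} gives $Lx_i=-x_i$. Matsushima's theorem~\cite{Ma} carries over to $P$.

\begin{lemma}\label{lemKERNEL}
The kernel of $L+1$ in $C^\infty(P)$ is spanned by $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
The Bochner--Kodaira identity for $\omega$ holds pointwise on each chart, up to the divergence of an invariant vector field. Integrated over $P$, it reads
\[
\int_P\tr\big((H\Hess_xf)^2\big)\,dx=\int_PLf\cdot(L+1)f\,dx .
\]
So an element of the kernel is affine in $x$, and its constant term must vanish.
\end{proof}

Let $v\in L^1(P)$ and let $\mu$ be a finite signed measure on the closed polytope, with total variation $\|\mu\|$. We write $(L+1)v=\mu$ if $\int v\,(L+1)f\,dx=\int f\,d\mu$ for all $f\in C^\infty(P)$. By averaging test functions over the torus, this is equivalent to the corresponding equation of distributions on every chart.

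\begin{lemma}\label{lemMEASURE}
If $(L+1)v=\mu$ and $\int_Pv\,x_i\,dx=0$ for all $i$, then $v$ is locally $W^{1,1}$ on each chart and
\[
\|v\|_{q,\infty}+\|dv\|_{\kappa,\infty}\leq C\|\mu\| .
\]
\end{lemma}

\begin{proof}
On a ball in a chart, $L$ is the Laplacian of a smooth metric in real dimension $2n$. Its Dirichlet Green function is $O(|z-\zeta|^{2-2n})$ and has gradient $O(|z-\zeta|^{1-2n})$, see~\cite{GW}. These kernels lie in weak $L^q$ and weak $L^\kappa$ respectively. Write $v$ as the sum of the Green potential of $\mu-v\,dx$ and a harmonic function, and estimate both on a smaller ball. Summing over the charts gives
\[
\|v\|_{q,\infty}+\|dv\|_{\kappa,\infty}\leq C\big(\|\mu\|+\|v\|_1\big).
\]

It remains to show that $\|v\|_1\leq C\|\mu\|$. Otherwise there are solutions with $\|v_j\|_1=1$ and $\|\mu_j\|\to0$. By the last estimate and Rellich's theorem on the charts, a subsequence converges in $L^1(P)$. The limit is a nonzero weak solution of $(L+1)v=0$, hence it is smooth, and it is orthogonal to the $x_i$. This contradicts Lemma~\ref{lemKERNEL}.
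\end{proof}

\subsection{Convex bodies inside a polytope}\label{subSTAB}

Let $K\subset P$ be a convex body and put $V=|P\setminus K|$. We assume that $V$ is small; note that $K\to P$ in the Hausdorff distance as $V\to0$. The barycenter $b$ of $K$ satisfies $|b|\leq CV$.

We first fix the translation of $\Phi_{K-b}$. By Lemma~\ref{lemCONT} we may assume that $\Phi_{K-b}\to\Phi$ locally uniformly as $V\to0$. The convex functions
\[
\tau\longmapsto\int_{\bR^n}\big(\Phi_{K-b}(t+\tau)+\langle b,\tau\rangle\big)e^{-\Phi(t)}dt
\]
then converge locally uniformly to a strictly convex function whose gradient at $\tau=0$ is $\int_Px\,dx=0$. So they have minimum points $\tau\to0$. With this $\tau$ we set
\[
\Psi(t)=\Phi_{K-b}(t+\tau)+\langle b,t\rangle,\qquad v=\Psi-\Phi,\qquad\tilde v=v-\langle b,t\rangle .
\]
The metric $\Hess\Psi$ is isometric to $g_K$, the map $\nabla\Psi$ is a diffeomorphism onto the interior of $K$, and
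\begin{equation}\label{eqRATIO}
\det\Hess\Psi=e^{-\tilde v}\det\Hess\Phi .
\end{equation}
The choice of $\tau$ gives $\int\nabla\Psi\,e^{-\Phi}dt=0$. Therefore
\begin{equation}\label{eqORTHO}
\int_Pv\,x\,dx=\int_{\bR^n}v\,\nabla\Phi\,e^{-\Phi}dt=\int_{\bR^n}\nabla v\,e^{-\Phi}dt=0 .
\end{equation}

\begin{lemma}\label{lemEXP}
Let $s<\infty$. As $V\to0$, we have $\|\tilde v\|_1\to0$, and $\|e^{|\tilde v|}\|_s$ remains bounded.
\end{lemma}

\begin{proof}
Let $h_P$ be the support function of $P$ and let $\delta>0$. Both $\Phi-\Phi(0)$ and $\Psi-\Psi(0)$ are at most $h_P$, since their gradients lie in $P$. Choose $R$ such that $\Phi(t)-\Phi(0)>h_P(t)-\delta|t|$ on the sphere $|t|=R$. As $v\to0$ locally uniformly, the same inequality holds for $\Psi$ when $V$ is small. By convexity, both inequalities hold for all $|t|\geq R$. Hence $|\tilde v|\leq1+2\delta|t|$ on $\bR^n$ when $V$ is small. Since $e^{-\Phi}\leq Ce^{-c|t|}$, the lemma follows by taking $2\delta s<c$ and using dominated convergence.
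\end{proof}

The next estimate is the analytic core of the paper.

\begin{proposition}\label{propSTAB}
For every convex body $K\subset P$ with $V=|P\setminus K|$ small enough,
\[
\|v\|_{q,\infty}+\|\tilde v\|_{q,\infty}+\|dv\|_{\kappa,\infty}\leq CV .
\]
\end{proposition}

\begin{proof}
By~\eqref{eqRATIO} and the arithmetic--geometric mean inequality, on $\bR^n$ we have
\begin{equation}\label{eqAMGM}
n+Lv=\tr\big((\Hess\Phi)^{-1}\Hess\Psi\big)\geq ne^{-\tilde v/n}\geq n-\tilde v .
\end{equation}
In coordinates adapted to a vertex, $\nabla\Psi+\one$ has nonnegative entries because $K\subset P$. So $\Psi+\sum t_i$ is convex and nondecreasing in each $t_i$. It thus defines a plurisubharmonic function on $(\bC^*)^n$ which is locally bounded above on $\bC^n$, and it extends to a plurisubharmonic function on the whole chart. Hence the distribution $n+Lv$ is a nonnegative measure on the chart, and in particular its part on the coordinate hyperplanes is nonnegative.

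Together with~\eqref{eqAMGM}, this shows that
\[
f\longmapsto\int_P(v\,Lf+\tilde vf)\,dx
\]
is nonnegative on nonnegative functions supported in one chart. By a partition of unity, it is given by a nonnegative measure $\sigma$ on $P$. Taking $f=1$, we see that the mass of $\sigma$ is $m=\int_P\tilde v\,dx$.

Now $(L+1)v=\sigma+\langle b,t\rangle dx$, and $|t|$ belongs to every $L^s(P)$ with $s<\infty$. By~\eqref{eqORTHO} and Lemma~\ref{lemMEASURE},
\begin{equation}\label{eqMPLUSV}
\|v\|_{q,\infty}+\|\tilde v\|_{q,\infty}+\|dv\|_{\kappa,\infty}\leq C(m+V).
\end{equation}

To bound $m$, integrate~\eqref{eqRATIO} to get $\int_Pe^{-\tilde v}dx=|K|=|P|-V$. We have $e^{-s}-1+s\leq|s|^ae^{|s|}$ for all real $s$. So H\"older's inequality, Lemma~\ref{lemEXP} and~\eqref{eqMPLUSV} give
\[
m=V+\int_P(e^{-\tilde v}-1+\tilde v)\,dx\leq V+\|\tilde v\|_\kappa^a\,\big\|e^{|\tilde v|}\big\|_{\kappa/(\kappa-a)}\leq V+C(m+V)^a .
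\]
By Lemma~\ref{lemEXP}, $m\to0$ as $V\to0$. Since $a>1$, the last term can be absorbed and $m\leq CV$.
\end{proof}

\section{Cutting a vertex}\label{sectCUT}

Fix a vertex $p$ of $P$ and coordinates adapted to it, and write $y=(y_1,y')$. The first derivatives of $\varphi$ at $0$ are positive, because $\omega$ is positive definite at the origin. After a translation of $\Phi$ we may therefore assume that
\begin{equation}\label{eqPHI}
\varphi(s)=\varphi(0)+s_1+\dots+s_n+O(|s|^2).
\end{equation}
In this section $\eps$ tends to $0$ and $r=\eps^2$.

\begin{definition}\label{defCUT}
Let $\psi\geq0$ be a continuous convex function with compact support on $[0,\infty)^{n-1}$. A family of convex bodies $K_\eps\subset P$ is a \emph{cut with profile $\psi$} if $|P\setminus K_\eps|=O(\eps r^n)$ and if, in a fixed neighborhood of $p$,
\[
K_\eps=P\cap\{y_1\geq\eps r\,\psi(y'/r)\}.
\]
\end{definition}

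If this last formula is used on all of $P$, then $|P\setminus K_\eps|=\eps r^n\int\psi$ for small $\eps$, so we do get a cut with profile $\psi$.

\subsection{The flat model}

Let $\Phi_0=\sum e^{t_i}$ and $Y_i=e^{t_i}=|z_i|^2$. The metric $\Hess\Phi_0$ is flat, and the corresponding Laplacian is
\[
L_0=\sum_ie^{-t_i}\frac{\del^2}{\del t_i^2}=\sum_i\Big(Y_i\frac{\del^2}{\del Y_i^2}+\frac{\del}{\del Y_i}\Big)=\sum_i\frac{\del^2}{\del z_i\del\bar z_i}.
\]
For $\xi=(\xi_2,\dots,\xi_n)\in[0,\infty)^{n-1}$, we put
\begin{equation}\label{eqGREEN}
G(Y,\xi)=c_n\int_{[0,2\pi]^{n-1}}\big|z-\big(0,\sqrt{\xi_2}\,e^{i\theta_2},\dots,\sqrt{\xi_n}\,e^{i\theta_n}\big)\big|^{2-2n}\frac{d\theta}{(2\pi)^{n-1}}
\end{equation}
and
\begin{equation}\label{eqU}
U(Y)=\int G(Y,\xi)\,\psi(\xi)\,d\xi .
\end{equation}
Thus $U$ is the Newtonian potential of a finite invariant measure carried by $\{z_1=0\}$. The constant $c_n>0$ is chosen so that
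\begin{equation}\label{eqWEAKU}
-\int U\,L_0f\,dY=\int\psi(\xi)\,f(0,\xi)\,d\xi\qquad\text{for all }f\in C^\infty_c([0,\infty)^n).
\end{equation}
The function $U$ lies in weak $L^q(\bC^n)$. It is the only invariant solution of~\eqref{eqWEAKU} in that space, since a harmonic function in weak $L^q(\bC^n)$ vanishes by the mean value property.

\subsection{The first variation of the potential}

Let $K_\eps$ be a cut with profile $\psi$, and let $\Psi,v,\tilde v,b$ be the objects attached to $K_\eps$ in \S\ref{subSTAB}. Define
\[
\Phi_\eps(t)=\frac{\varphi(re^{t_1},\dots,re^{t_n})-\varphi(0)}r,\qquad w_\eps(t)=\frac{v(t+\one\log r)}{\eps r},\qquad\Psi_\eps=\Phi_\eps+\eps w_\eps .
\]
Then $\Hess\Psi_\eps$ is isometric to $r^{-1}g_{K_\eps}$. By~\eqref{eqPHI}, $\Phi_\eps=\Phi_0+O(\eps^2)$ in $C^\infty_\loc(\bR^n)$.

\begin{proposition}\label{propEXPANSION}
We have $\Psi_\eps=\Phi_0-\eps U+o(\eps)$ in $C^\infty_\loc(\bR^n)$.
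\end{proposition}

\begin{proof}
We must show that $w_\eps\to-U$, and it suffices to do so along a subsequence of any sequence $\eps\to0$.

In this proof $Y$ denotes $\nabla\Phi_\eps=y/r$, which ranges over $P_\eps=(P+\one)/r$. We use the chart of $p$ dilated by $r^{-1/2}$, with the K\"ahler form defined by $\Phi_\eps$ and its Laplacian $L_\eps$. On compact subsets of $\bC^n$ this form converges smoothly to the flat one, $Y_i$ converges smoothly to $|z_i|^2$, and $L_\eps$ converges to $L_0$. The function $\tilde v$ is always evaluated at $t+\one\log r$.

\smallskip
\emph{Step 1: compactness.} Let $|dw_\eps|$ be measured with $\Hess\Phi_\eps$, so that $|dw_\eps|=\eps^{-1}r^{-1/2}|dv|$. We have $dY=r^{-n}dx$, $n/q=n-1$ and $n/\kappa=n-\frac12$. Since $V=O(\eps r^n)$, Proposition~\ref{propSTAB} becomes
\begin{equation}\label{eqSCALED}
\|w_\eps\|_{L^{q,\infty}(dY)}+\|dw_\eps\|_{L^{\kappa,\infty}(dY)}\leq C,\qquad\|\tilde v\|_{L^{q,\infty}(dY)}\leq C\eps r,
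\end{equation}
where the norms are taken on all of $P_\eps$. A subsequence of $w_\eps$ therefore converges in $L^1_\loc(\bC^n)$ to an invariant function $w$ which lies in weak $L^q(\bC^n)$.

\smallskip
\emph{Step 2: smooth convergence in the interior.} The convex functions $\Psi_\eps$ converge to $\Phi_0$ in $L^1_\loc(\bR^n)$, hence locally uniformly. By~\eqref{eqRATIO},
\[
\log\det\Hess\Psi_\eps-\log\det\Hess\Phi_\eps=-r(\Psi_\eps-\Phi_\eps)+\langle b,t+\one\log r\rangle,
\]
and $|b|=O(\eps r^n)$. Lemma~\ref{lemREG} shows that $\Psi_\eps\to\Phi_0$ in $C^\infty_\loc$. Dividing the last equation by $\eps$, we obtain
\[
\tr(A_\eps\Hess w_\eps)+rw_\eps=\eps^{-1}\langle b,t+\one\log r\rangle,\qquad A_\eps=\int_0^1\big(\Hess(\Phi_\eps+s\eps w_\eps)\big)^{-1}ds .
\]
Here $A_\eps\to(\Hess\Phi_0)^{-1}$ and the right-hand side tends to $0$, both in $C^\infty_\loc$. Interior estimates for linear elliptic equations give $w_\eps\to w$ in $C^\infty_\loc(\bR^n)$.

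\smallskip
\emph{Step 3: identification of the limit.} Let $f\in C^\infty_c(\bR^n)$ be supported in $\{|Y|\leq R\}$, with $R\geq1$. Write $\nabla\Psi_\eps=Y+\delta$, where $\delta=\eps\nabla_tw_\eps$. This map is a diffeomorphism onto the interior of $(K_\eps+\one)/r$. By~\eqref{eqRATIO}, its Jacobian with respect to $Y$ is $e^{-\tilde v}$. Hence, for small $\eps$,
\begin{equation}\label{eqTRANSPORT}
\int_{P_\eps}f(Y+\delta)e^{-\tilde v}dY-\int_{P_\eps}f\,dY=-\eps\int\psi(\xi)f(0,\xi)\,d\xi+O(\eps^2).
\end{equation}
We now expand the left-hand side.

By (a) in \S\ref{subCHARTS}, $H_{ii}\leq Cy_i$ on $P$, that is, $(\Hess\Phi_\eps)_{ii}\leq CY_i$ on $P_\eps$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqDELTA}
|\delta|\leq C\eps\,|Y|^{1/2}\,|dw_\eps| .
\end{equation}
Let $B=P_\eps\cap\{|Y|\leq2R\}$, and let $E$ be the set of points of $P_\eps\setminus B$ where $f(Y+\delta)\neq0$. On $E$ we have $|\delta|\geq|Y|/2$, so $|dw_\eps|\geq c/\eps$ by~\eqref{eqDELTA}. Thus $|E|\leq C\eps^\kappa$ by~\eqref{eqSCALED}. On $B$ we have
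\[
|f(Y+\delta)-f(Y)-\langle\nabla f(Y),\delta\rangle|\leq C\min(|\delta|,|\delta|^2)\leq C|\delta|^a,
\]
and $\int_B|\delta|^adY\leq C\eps^a$ because $a<\kappa$. Integrating by parts in the chart, we get
\[
\int_{P_\eps}\big(f(Y+\delta)-f(Y)\big)dY=\eps\int\langle\nabla f,\nabla_tw_\eps\rangle\,dY+o(\eps)=-\eps\int w_\eps\,L_\eps f\,dY+o(\eps).
\]

It remains to remove the factor $e^{-\tilde v}$. The exponent $a^*=a/(a-1)$ is larger than $2n$, and $B\cup E$ has bounded measure. By~\eqref{eqSCALED} and Lemma~\ref{lemEXP},
\[
\int_{B\cup E}|e^{-\tilde v}-1|\,dY\leq\|\tilde v\|_{L^a(B\cup E,\,dY)}\big\|e^{|\tilde v|}\big\|_{L^{a^*}(dY)}\leq C\eps r\cdot r^{-n/a^*}=o(\eps).
\]

Dividing~\eqref{eqTRANSPORT} by $\eps$ and passing to the limit, we find that $-w$ satisfies~\eqref{eqWEAKU}. Since $w$ lies in weak $L^q(\bC^n)$, we conclude that $w=-U$.
\end{proof}

\subsection{The first variation of the curvature}

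Consider the radial vector field
\[
X=\sum_i\frac{\del}{\del t_i}=\sum_iY_i\frac{\del}{\del Y_i},
\]
where again $Y_i=e^{t_i}$. It is constant in the coordinates $t$, and it satisfies $X\Phi_0=\Phi_0$ and $L_0X=(X+1)L_0$. On $\bR^n$, which corresponds to the open orthant, we have $L_0U=0$. So the function
\[
h=X(X-1)U
\]
satisfies $L_0h=0$ as well.

\begin{lemma}\label{lemCURV}
At each point of $\bR^n$, the Ricci curvature of $\Hess\Psi_\eps$ satisfies
\[
4\Ric(X,X)=-\eps\sum_iY_i\frac{\del^2h}{\del Y_i^2}+o(\eps).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{propEXPANSION}, it is enough to evaluate~\eqref{eqRICCI} on $\Theta=\Phi_0-\eps U$, up to $O(\eps^2)$. We have
\[
X\Theta=\Theta-\eps(X-1)U,\qquad XX\Theta=X\Theta-\eps h,
\]
and, since $L_0U=0$,
\[
\log\det\Hess\Theta=\sum_it_i+O(\eps^2)\quad\text{in }C^\infty_\loc .
\]
The first term of~\eqref{eqRICCI} is therefore $n-2\eps L_0(X-1)U+O(\eps^2)=n+O(\eps^2)$.

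For the second term, note that $\sum_i\Theta^{ij}(X\Theta)_i=1$ for every $j$. It follows that
\[
\sum_{i,j}\Theta^{ij}(XX\Theta)_i(\log\det\Hess\Theta)_j=n-\eps\sum_ie^{-t_i}\frac{\del h}{\del t_i}+O(\eps^2).
\]
Hence $4\Ric(X,X)=\eps\sum_i\del h/\del Y_i+o(\eps)$, and the lemma follows from $L_0h=0$.
\end{proof}

\section{Proof of Theorem~\ref{theoMAIN}}\label{sectPROOF}

We use profiles whose graph is a cone. Let $N$ be a continuous concave function on $[0,\infty)^{n-1}$ which is homogeneous of degree $1$ and positive on the simplex
\[
\Sigma=\{\beta=(\beta_2,\dots,\beta_n)\ |\ \beta_i\geq0,\ \beta_2+\dots+\beta_n=1\}.
\]
Then $\psi=\max(0,1-N)$ is convex and has compact support. We normalize the Lebesgue measure $d\beta$ of $\Sigma$ so that $d\xi=s^{n-2}ds\,d\beta$ when $\xi=s\beta$, and we put
\[
Q(s)=1-2(n+1)s+\tfrac12(n+1)(n+2)s^2 .
\]
The proof rests on the following criterion.

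\begin{lemma}\label{lemCRITERION}
Suppose that
\begin{equation}\label{eqCRITERION}
\int_\Sigma N(\beta)^2\,Q(\beta_2)\,d\beta<0 .
\end{equation}
Then for every cut $K_\eps$ with profile $\max(0,1-N)$ there is $c>0$ such that $\rho(K_\eps)\geq c/\eps$ for all small $\eps$.
\end{lemma}

\begin{proof}
By~\eqref{eqGREEN}, $G(\lambda Y,\lambda\xi)=\lambda^{1-n}G(Y,\xi)$. So for $Y$ in the open orthant and $\lambda>0$,
\[
U(\lambda Y)=\int G(Y,\xi)\,\psi(\lambda\xi)\,d\xi=\int_\Sigma\int_0^{1/(\lambda N(\beta))}G(Y,s\beta)\big(1-\lambda sN(\beta)\big)s^{n-2}\,ds\,d\beta .
\]
The second derivative of the left-hand side at $\lambda=1$ is $h(Y)$. Differentiating the right-hand side twice, we obtain
\begin{equation}\label{eqH}
h(Y)=\int_\Sigma N(\beta)^{1-n}\,G\big(Y,\beta/N(\beta)\big)\,d\beta=\int_\Sigma G\big(N(\beta)Y,\beta\big)\,d\beta .
\end{equation}
For $\beta\in\Sigma$, the singularities of $G(\cdot,\beta)$ lie on the sphere $|z|=1$. Hence~\eqref{eqH} extends $h$ to an invariant harmonic function near the origin of $\bC^n$. In particular $h$ is a smooth function of $Y$ near $0$ in the closed orthant.

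On the axis $Y=se_2$ we have
\[
G(se_2,\beta)=\frac{c_n}{2\pi}\int_0^{2\pi}\big(1+s-2\sqrt{s\beta_2}\cos\theta\big)^{1-n}d\theta .
\]
We expand this by the binomial series. The averages over $\theta$ of the second, third and fourth powers of $s-2\sqrt{s\beta_2}\cos\theta$ contain $s^2$ with the coefficients $1$, $6\beta_2$ and $6\beta_2^2$, and no other power contributes to $s^2$. The coefficient of $s^2$ in $G(se_2,\beta)$ is therefore
\[
c_n\frac{(n-1)n}2\Big(1-2(n+1)\beta_2+\tfrac12(n+1)(n+2)\beta_2^2\Big).
\]
By~\eqref{eqH} and~\eqref{eqCRITERION},
\[
\frac{\del^2h}{\del Y_2^2}(0)=c_n\,n(n-1)\int_\Sigma N(\beta)^2Q(\beta_2)\,d\beta<0 .
\]

Consequently $-\sum_iY_i\,\del^2h/\del Y_i^2$ is positive at $se_2$ for small $s>0$. By continuity it is positive at some point of the open orthant. At that point $|X|^2$ converges to $\sum Y_i>0$, and Lemma~\ref{lemCURV} shows that $\Hess\Psi_\eps$ has a Ricci eigenvalue at least $c\eps$. Since $g_{K_\eps}$ is isometric to $r\Hess\Psi_\eps$, we get $\rho(K_\eps)\geq c\eps/r=c/\eps$.
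\end{proof}

Now let $n\geq3$, and translate $P$ so that its barycenter is $0$. Put $k=2n+2$ and, for $\eta\geq0$,
\[
N_\eta(\xi)=\min(k\xi_2,\ \xi_3+\dots+\xi_n)+\eta\,(\xi_2+\dots+\xi_n).
\]
This function is concave and homogeneous of degree $1$, and it is positive on $\Sigma$ when $\eta>0$.

The image of $d\beta$ under $\beta\mapsto\beta_2$ is a positive multiple of $(1-s)^{n-3}ds$ on $[0,1]$. So for $\eta=0$ the integral in~\eqref{eqCRITERION} has the sign of
\[
I=\int_0^1\min(ks,1-s)^2\,Q(s)\,(1-s)^{n-3}ds .
\]
Euler's beta integral gives
\[
\int_0^1Q(s)(1-s)^{n-1}ds=\frac1n-\frac2n+\frac1n=0 .
\]
Subtracting this from $I$, we find
\[
I=-\int_0^{1/(k+1)}\big((1-s)^2-k^2s^2\big)\,Q(s)\,(1-s)^{n-3}ds .
\]
On this interval $2(n+1)s<1$, so $Q>0$. Thus $I<0$. By continuity, $N_\eta$ satisfies~\eqref{eqCRITERION} for some $\eta>0$, which we fix.

In coordinates adapted to $p$, let
\[
K_\eps=P\cap\{y_1+\eps N_\eta(y')\geq\eps^3\}.
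\]
Since $r=\eps^2$, this is a cut with profile $\max(0,1-N_\eta)$. The function $N_\eta$ is the minimum of two linear forms, so $K_\eps$ is the intersection of $P$ with two half-spaces. On $P\setminus K_\eps$ we have $|y|=O(\eps^2)$. Lemma~\ref{lemCRITERION} gives $\rho(K_\eps)\geq c/\eps$, which proves Theorem~\ref{theoMAIN}. \qed

\begin{rem}
For $n=2$ the simplex $\Sigma$ is a point and $Q(1)=1$, so~\eqref{eqCRITERION} never holds. This agrees with the theorem of Klartag and Kolesnikov in the plane.
\end{rem}

\begin{rem}
The argument produces one large eigenvalue of the Ricci tensor. It gives no information on whether the scalar curvature of $g_K$ is bounded above.
\end{rem}

\section{Applications}\label{sectAPPLI}

\subsection{Generic convex bodies}

For $M>0$, the set $\mathcal U_M$ of convex bodies with $\rho(K)>M$ is open by Lemma~\ref{lemCONT}. By Theorem~\ref{theoMAIN} its closure contains all simple polytopes, so it is dense. The convex bodies form an open subset of the complete metric space of nonempty compact convex sets. By Baire's theorem, $\{\rho=+\infty\}=\bigcap_{M\in\mathbb N}\mathcal U_M$ is a dense $G_\delta$.

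An origin-symmetric polytope $\{|\langle\alpha_i,x\rangle|\leq c_i\}$ is simple for generic $c_i$, so simple polytopes are dense among origin-symmetric bodies. If $P=-P$ and $K_\eps$ is the family of Section~\ref{sectPROOF}, then $K_\eps\cap(-K_\eps)$ is origin-symmetric. It is again a cut with the same profile in the sense of Definition~\ref{defCUT}, so Lemma~\ref{lemCRITERION} applies to it. The same Baire argument completes the proof of Corollary~\ref{coroGENERIC}.

\begin{rem}
Since $\mathcal U_M$ is open and dense, Conjecture~\ref{conjKK} also fails within any dense class of convex bodies, for example the smooth and strictly convex ones.
\end{rem}

\subsection{Lattice polytopes and real loci}

Simple polytopes with rational vertices are dense, and $\rho$ is invariant under dilation. So $\mathcal U_M$ contains a simple lattice polytope $K$. By~\cite[Corollary 1.5]{Le}, $K$ is the moment polytope of a compact toric K\"ahler--Einstein orbifold. With Einstein constant $1$, its metric on the open orbit is
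\[
\sum_{i,j}(\Phi_K)_{ij}\big(\tfrac12\,dt_i\,dt_j+2\,d\theta_i\,d\theta_j\big).
\]
The real locus is the fixed point set of the isometry $\theta\mapsto-\theta$. It contains $\{\theta=0\}$ as an open subset, with induced metric $\frac12g_K$. This metric has a Ricci eigenvalue larger than $2M$, which proves Corollary~\ref{coroORBIFOLD}.

\subsection{A truncated tetrahedron}\label{subEXAMPLE}

Let $n=3$ and $P=\{y_i\geq0,\ y_1+y_2+y_3\leq4\}$. The barycenter is $y=\one$, so these coordinates are adapted to the vertex $y=0$. Take
\[
N(\xi)=\min(5\xi_2+\xi_3,\ \xi_2+5\xi_3).
\]
Here $Q(s)=1-8s+10s^2$, and on $\Sigma$ we have $N=1+4m(\beta_2)$ with $m(s)=\min(s,1-s)$. One computes
\[
\int_0^1Q\,ds=\frac13,\qquad\int_0^1m\,Q\,ds=\int_0^1m^2Q\,ds=-\frac1{48}.
\]
The integral in~\eqref{eqCRITERION} is thus $\frac13-\frac8{48}-\frac{16}{48}=-\frac16$. By Lemma~\ref{lemCRITERION}, the six-faced polytopes of Remark~\ref{remEXAMPLE} satisfy $\rho\geq c/\eps$. They converge to the tetrahedron, for which $\rho=\frac18$.

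\end{document}
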